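# A short proof of the posterior embedding theorem for win-martingales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Campbell and Engelund proved that every absorbed martingale diffusion on $[0,1]$ with positive $C^1$ volatility is the Bayesian posterior of an explicit binary diffusion experiment. We prove their theorem in full by direct verification. One cancellation in Itô's product rule shows that the Bernoulli score of the candidate posterior is orthogonal to the observations. The proof uses no change of measure or time, no filtering theorem and no boundary theory of diffusions. It applies equally to finitely many hypotheses.

## 1. The theorem, previous work, and what is new

Fix $p\in(0,1)$ and $\sigma\in C^1((0,1);(0,\infty))$. The associated *win-martingale* is the continuous solution of
$$
d\Pi_t=\sigma(\Pi_t)\,dB_t,\qquad \Pi_0=p, \tag{1}
$$
absorbed at $0$ and $1$, where $B$ is a Brownian motion.

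Let $F$ be any antiderivative of $1/\sigma$, and put $J=F((0,1))$ and $x_0=F(p)$. The inverse $G=F^{-1}$ extends to a homeomorphism from $\overline J\subset[-\infty,\infty]$ onto $[0,1]$. For $x\in J$ and $z=G(x)$, set
$$
\mu_1(x)=\frac{\sigma(z)}{z}-\frac{\sigma'(z)}2,\qquad
\mu_0(x)=-\frac{\sigma(z)}{1-z}-\frac{\sigma'(z)}2,\qquad
\delta=\mu_1-\mu_0 .
$$

On a filtered probability space satisfying the usual conditions, let $W$ be a Brownian motion and let $\theta$ be an $\mathcal F_0$-measurable Bernoulli$(p)$ variable. The *signal* $X$ is a continuous $\overline J$-valued process, absorbed at its exit time $\zeta$ from $J$, with
$$
dX_t=\mu_\theta(X_t)\,dt+dW_t\quad(t<\zeta),\qquad X_0=x_0. \tag{2}
$$
Let $(\mathcal F^X_t)$ be the usual augmentation of its natural filtration. The *posterior* $P$ is the càdlàg version of $\mathbb E[\theta\mid\mathcal F_t^X]$. The *innovation* is
$$
\overline W_t=X_t-x_0-\int_0^t\bigl(\mu_0(X_s)+P_s\,\delta(X_s)\bigr)\,ds,\qquad t<\zeta .
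$$

**Theorem 1** (Campbell–Engelund [CE, Theorem 3.2]). *Equations (1) and (2) have pathwise unique strong solutions, and:*

* *(a) $P=G(X)$ up to indistinguishability, and $\zeta=\inf\{t:P_t\in\{0,1\}\}$.*
* *(b) $P$ and $\Pi$ have the same law on path space.*
* *(c) $\overline W$ is an $(\mathcal F_t^X)$-Brownian motion on $[0,\zeta)$, and $P_t=p+\int_0^{t\wedge\zeta}\sigma(P_s)\,d\overline W_s$ for all $t\ge0$.*

**Previous work.** The only earlier proof I know is the original one. It conditions $\Pi$ on its terminal value and identifies the two conditional laws with those of the signal. The sequel [CE2] refers to [CE] for the embedding. Brigo and Vrins [BV] represent bounded martingale diffusions as conditional expectations of their Bernoulli limits, without constructing the experiment.

**What is new.** The contribution is the proof in Section 2. It works under the given probability measure and uses no result from [CE].

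| Task | In [CE] | Here |
|---|---|---|
| Solving (1) and (2) | Engelbert–Schmidt, Yamada–Watanabe, scale functions | Picard iteration and the upcrossing inequality |
| $\Pi_\infty\in\{0,1\}$ | Boundary theory of scalar diffusions | Not needed |
| (a) and (b) | Two $h$-transforms, Girsanov's theorem, weak uniqueness for each signal, transfer between probability spaces | One product rule and characteristic functions |
| (c) | The general nonlinear filtering theorem, localized by a stopped-filtration lemma | Equation (2), rewritten |

Sections 3 and 4 are supplements. Section 3 applies the same proof to several hypotheses. Section 4 shortens the proof of the converse in [CE] and removes a smoothness assumption from it.

**Credit for ingredients.** Testing against exponentials is a standard device in filtering; see [BC]. The cancellation in Lemma 2 is the elementary one that also underlies Girsanov's theorem. In hindsight, the process $V/V_0$ below is the reciprocal conditional density familiar from initial enlargement of filtrations [AIS]. Dynamics of the form (4) occur in the insider trading model of Back and Baruch [BB].

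## 2. Proof of Theorem 1

Besides Itô's formula and basic martingale theory, we use the existence theorem for Lipschitz equations ([RY, Theorem IX.2.1], [Pr, Section V.3]).

> **(L)** If $S$ is a continuous semimartingale and $c$ is Lipschitz, in any finite dimensions, then $dY=c(Y)\,dS$, $Y_0=y$, has a pathwise unique solution. It is the limit in probability of the Picard iterates.

The iterates are limits in probability of Riemann sums. Hence $Y$ is adapted to the completed natural filtration of $S$, and the law of $S$ determines the law of $Y$.

If $c$ is only locally Lipschitz on $(0,1)$, the same statements hold for the solution stopped on leaving $U_n=(1/n,1-1/n)$, as one sees by modifying $c$ outside $\overline{U_n}$. We always take $n$ large enough that $p\in U_n$.

**Lemma 2.** *Let $b$ be a bounded progressive process, let $N_t=W_t+\int_0^tb_s\,ds$, and let $(\mathcal G_t)$ be the completed natural filtration of $N$. If $V$ is bounded, $dV=-bV\,dW$ and $\mathbb EV_0=0$, then $\mathbb E[V_t\mid\mathcal G_t]=0$ for all $t$.*

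*Proof.* For a deterministic real step function $f$, put
$$
K_t=\exp\Bigl(i\int_0^tf\,dN+\frac12\int_0^tf^2\,ds\Bigr),
\qquad\text{so that}\qquad dK=ifK\,(dW+b\,dt). \tag{3}
$$
In the product rule for $VK$, the drift $ifbVK\,dt$ cancels the covariation $-ifbVK\,dt$. This leaves
$$
d(VK)=(if-b)\,VK\,dW .
$$
The integrand is bounded on bounded time intervals, so $\mathbb E[V_tK_t]=\mathbb EV_0=0$. Thus, for all $t_1,\dots,t_k\le t$, the signed measure $\mathbb E[V_t;\,(N_{t_1},\dots,N_{t_k})\in\cdot\,]$ has zero Fourier transform, and so it vanishes. ∎

### Step 1. The candidate and its score

The maps $F$ and $G$ are $C^2$, with $G'=\sigma\circ G$ and $G''=(\sigma\sigma')\circ G$. By Itô's formula, $X$ solves (2) if and only if $Z=G(X)$ starts at $p$ and, before $\zeta$, solves
$$
dZ=\sigma(Z)\bigl(dW+\sigma(Z)V\,dt\bigr),\qquad
V:=\frac{\theta-Z}{Z(1-Z)}=\frac1{Z+\theta-1}. \tag{4}
$$
The two expressions for $V$ agree because $\theta\in\{0,1\}$. The first shows that $V$ is the score of the Bernoulli$(Z)$ likelihood and that $\mathbb EV_0=0$. The second gives
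$$
dV=-V^2\,dZ+V^3\sigma(Z)^2\,dt=-\sigma(Z)V^2\,dW. \tag{5}
$$

Equation (4) is a locally Lipschitz equation driven by $(W_t,\ \theta t,\ (1-\theta)t)$. By (L), it has a unique strong solution up to each exit time $\zeta_n$ from $U_n$, and hence on $[0,\zeta)$, where $\zeta=\lim\zeta_n$. Write $Z^n,V^n$ for the processes stopped at $\zeta_n$. Likewise, (L) gives the solution $\Pi^n$ of (1) stopped on leaving $U_n$.

### Step 2. The theorem for the stopped processes

Fix $n$, put
$$
b_t=\mathbf 1_{\{Z^n_t\in U_n\}}\,\sigma(Z^n_t)\,V^n_t,
$$
and define $N$ and $\mathcal G_t$ as in Lemma 2. Both $b$ and $V^n$ are bounded. Equation (5) reads $dV^n=-bV^n\,dW$, so the lemma gives
$$
\mathbb E[V^n_t\mid\mathcal G_t]=0 .
$$
Equation (4) says that $Z^n$ is the stopped solution of $dZ=\sigma(Z)\,dN$. By (L), $Z^n_t$ is $\mathcal G_t$-measurable. We may therefore multiply the last display by $Z^n_t(1-Z^n_t)$, or by $\mathbf 1_{\{Z^n_t\in U_n\}}\sigma(Z^n_t)$. This gives
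$$
\mathbb E[\theta\mid\mathcal G_t]=Z^n_t,\qquad \mathbb E[b_t\mid\mathcal G_t]=0. \tag{6}
$$
By (3) and the second identity,
$$
\mathbb EK_t=1+i\int_0^tf(s)\,\mathbb E[K_sb_s]\,ds=1
$$
for every step function $f$. So $N$ has the characteristic functions, and hence the law, of a Brownian motion. Since $Z^n$ and $\Pi^n$ solve the same equation, driven by $N$ and $B$ respectively, (L) gives
$$
\operatorname{Law}(Z^n)=\operatorname{Law}(\Pi^n). \tag{7}
$$

### Step 3. Letting $n\to\infty$

By (6), each $Z^n$ is a $[0,1]$-valued martingale in its own filtration. Doob's upcrossing bound is therefore uniform in $n$, so $Z_t$ converges almost surely as $t\uparrow\zeta$. On $\{\zeta<\infty\}$ the limit is $0$ or $1$, because $Z_{\zeta_n}\in\{1/n,1-1/n\}$. Keep $Z$ at this limit from time $\zeta$ on.

The same argument applies to the martingales $\Pi^n$. We obtain the unique absorbed strong solutions $\Pi$ and $X=G^{-1}(Z)$ of (1) and (2). Moreover, $Z^n_t\to Z_t$ and $\Pi^n_t\to\Pi_t$ for every $t$. By (7), $Z$ and $\Pi$ have the same law.

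For $t_1,\dots,t_k\le u$ and bounded continuous $\varphi$, (6) gives
$$
\mathbb E\bigl[(\theta-Z^n_u)\,\varphi(Z^n_{t_1},\dots,Z^n_{t_k})\bigr]=0 .
$$
Bounded convergence removes the superscript $n$. Since $G$ is a homeomorphism, it follows that $Z_u=\mathbb E[\theta\mid X_s,\ s\le u]$. In particular, $\mathbb E[\theta-Z_u;A]=0$ whenever $A\in\mathcal F^X_t$ and $u>t$. Letting $u\downarrow t$ gives $P_t=Z_t$ almost surely. Both processes are right-continuous, so they are indistinguishable. This proves (a) and (b).

Finally, $\delta(X)=\sigma(Z)/(Z(1-Z))$, so before $\zeta$,
$$
d\overline W=dW+(\theta-P)\,\delta(X)\,dt=dW+\sigma(Z)V\,dt .
$$
Thus (4) is exactly the equation $dP=\sigma(P)\,d\overline W$. It follows that $\overline W_{t\wedge\zeta_n}=\int_0^{t\wedge\zeta_n}dP/\sigma(P)$ is a continuous $(\mathcal F^X_t)$-martingale with quadratic variation $t\wedge\zeta_n$. That is, $\overline W$ is a Brownian motion on $[0,\zeta)$.

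Since $P$ takes values in $[0,1]$, Itô's isometry gives $\mathbb E\int_0^\zeta\sigma(P_s)^2\,ds\le1$. We may therefore let $n\to\infty$ in $L^2$ in
$$
P_{t\wedge\zeta_n}=p+\int_0^{t\wedge\zeta_n}\sigma(P_s)\,d\overline W_s .
$$
This proves (c), and completes the proof of Theorem 1. ∎

**Remark.** The fact from which the original proof starts is now a consequence. The martingale $P$ converges, $\int_0^\zeta\sigma(P_s)^2ds$ is finite, and $\sigma$ is positive and continuous. Hence $P_\infty\in\{0,1\}$. Then $\mathbb E(\theta-P_\infty)^2=\mathbb E[P_\infty(1-P_\infty)]=0$, so $P_\infty=\theta$.

## 3. The same proof for several hypotheses

Campbell and Engelund remark that extensions to several hypotheses lose access to scalar diffusion theory. The proof above uses dimension one only for the change of variable $G$, which turns the observation noise into a standard Brownian motion. If the noise may depend on the state, the proof works in every dimension, even with degenerate volatility.

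Let $\Delta=\{z\in(0,1)^m:\sum_jz_j=1\}$ and $p\in\Delta$. Let $\sigma_1,\dots,\sigma_m:\Delta\to\mathbb R^d$ be locally Lipschitz, with $\sum_j\sigma_j=0$. Let $B$ and $W$ be $d$-dimensional Brownian motions, and let $\theta$ be $\mathcal F_0$-measurable with $\mathbb P(\theta=j)=p_j$.

**Proposition 3.** *The equations*
$$
d\Pi^{(j)}=\sigma_j(\Pi)\cdot dB,\qquad
dZ^{(j)}=\sigma_j(Z)\cdot\Bigl(dW+\frac{\sigma_\theta(Z)}{Z^{(\theta)}}\,dt\Bigr),\qquad \Pi_0=Z_0=p,
$$
*have unique strong solutions absorbed at the boundary of $\Delta$. These solutions have the same law, and $\mathbb P(\theta=j\mid\mathcal F^Z_t)=Z^{(j)}_t$ for all $j$ and $t$.*

*Proof.* Lemma 2 holds, with the same proof, for vector-valued $W,b,f$. Use (L) to solve both equations up to the exit from $U_n=\{z\in\Delta:\min_jz_j>1/n\}$. Stop there, and omit the superscript $n$.

Put $b=\mathbf 1_{\{Z\in U_n\}}\sigma_\theta(Z)/Z^{(\theta)}$. Then $Z$ is the stopped solution of $dZ^{(j)}=\sigma_j(Z)\cdot dN$, so it is $(\mathcal G_t)$-adapted. Also $dZ^{(\theta)}=Z^{(\theta)}\,b\cdot(dW+b\,dt)$. By Itô's formula, for all $j,k$ the bounded process
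$$
V=\frac{\mathbf 1_{\{\theta=j\}}-\mathbf 1_{\{\theta=k\}}}{Z^{(\theta)}}
$$
satisfies $dV=-V\,b\cdot dW$, and $\mathbb EV_0=0$.

By Lemma 2, the ratio $\mathbb P(\theta=j\mid\mathcal G_t)/Z^{(j)}_t$ does not depend on $j$. The numerators and the denominators each sum to $1$, so the ratio is $1$. Consequently,
$$
\mathbb E[b_t\mid\mathcal G_t]=\mathbf 1_{\{Z_t\in U_n\}}\sum_j\sigma_j(Z_t)=0 .
$$
These are the two identities in (6). As before, they show that $N$ is a Brownian motion, which gives (7). The passage to the limit in Step 3 then applies to each coordinate. ∎

## 4. The converse

Now let $J\ni x_0$ be any open interval. Let $\mu_0,\mu_1$ be any continuous functions on $J$ with $\delta=\mu_1-\mu_0\in C^1$, and let $X$ be an absorbed solution of (2). Put
$$
A(x)=\int_{x_0}^x\delta(y)\,dy,\qquad q=\delta'+2\mu_0\delta+\delta^2,\qquad \operatorname{logit}z=\log\frac z{1-z}.
$$

The next result is [CE, Theorem 4.3], except that $\Gamma$ need not be $C^{1,2}$. We replace the comparison of partial differential equations in [CE] by a test on loops. The same Riccati condition characterizes diffusions with identical bridges [BL, Fi]. This section does use Girsanov's theorem.

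**Theorem 4.** *There is a continuous $\Gamma:[0,\infty)\times J\to(0,1)$ with $P_t=\Gamma(t,X_t)$ for $t<\zeta$ if and only if $q$ equals a constant $-\kappa$. In that case*
$$
\operatorname{logit}P_t=\operatorname{logit}p+A(X_t)+\kappa t/2,\qquad t<\zeta .
$$
*Equivalently, the likelihood ratio before $\zeta$, which is the posterior odds divided by the prior odds, is $e^{A(X_t)+\kappa t/2}$.*

*Proof.* Fix $u>0$. Let $T$ be the exit time of $X$ from an open interval $U\ni x_0$ with compact closure in $J$. By Girsanov's theorem for bounded drifts, the formula
$$
\frac{d\mathbb P}{d\mathbb Q}=\exp\Bigl(\int_0^{u\wedge T}\mu_\theta(X)\,dX-\frac12\int_0^{u\wedge T}\mu_\theta(X)^2\,ds\Bigr)
$$
defines a probability $\mathbb Q\sim\mathbb P$ that agrees with $\mathbb P$ on $\mathcal F_0$. Under $\mathbb Q$, the process $X_{\cdot\wedge u\wedge T}$ is a stopped Brownian motion independent of $\theta$. By Bayes' rule, on $\{u<T\}$ the log-odds of $\theta=1$ given $(X_s)_{s\le u}$ are
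$$
\operatorname{logit}p+\int_0^u\delta(X)\,dX-\frac12\int_0^u(2\mu_0\delta+\delta^2)(X)\,ds .
$$
Apply Itô's formula to $A(X)$, then let $u\downarrow t$ and $U\uparrow J$. This gives
$$
\operatorname{logit}P_t=\operatorname{logit}p+A(X_t)-\frac12\int_0^tq(X_s)\,ds,\qquad t<\zeta. \tag{8}
$$
Sufficiency and the stated formulas follow at once.

Conversely, suppose $\Gamma$ exists. By (8), there is a continuous $g$ such that
$$
\int_0^1q(w_s)\,ds=g(w_1) \tag{9}
$$
holds for $w=X$, almost surely on $\{\zeta>1\}$.

Let $w:[0,1]\to J$ be any continuous path starting at $x_0$, and choose $U$ to contain its range. Since $\mathbb Q\sim\mathbb P$ and Wiener measure has full support, $X$ lies in each uniform neighbourhood of $w$ with positive probability. Both sides of (9) are continuous in the path, so (9) holds for $w$.

Take the loop that moves linearly from $x_0$ to $x$ in time $\varepsilon$, rests there, and returns linearly during $[1-\varepsilon,1]$. Letting $\varepsilon\downarrow0$ gives $q(x)=g(x_0)$ for every $x\in J$. ∎

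## References

[AIS] J. Amendinger, P. Imkeller and M. Schweizer, Additional logarithmic utility of an insider, *Stochastic Process. Appl.* 75 (1998), 263–286.

[BB] K. Back and S. Baruch, Information in securities markets: Kyle meets Glosten and Milgrom, *Econometrica* 72 (2004), 433–465.

[BC] A. Bain and D. Crisan, *Fundamentals of Stochastic Filtering*, Springer, 2009.

[BL] I. Benjamini and S. Lee, Conditioned diffusions which are Brownian bridges, *J. Theoret. Probab.* 10 (1997), 733–736.

[BV] D. Brigo and F. Vrins, On the boundaries, asymptotic law and Bernoulli-Doob representation of homogeneous bounded martingales, arXiv:2607.12365 (2026).

[CE] S. Campbell and K. K. Engelund, Embedding martingale diffusions as binary posteriors in sequential inference, arXiv:2607.20373 (2026).

[CE2] S. Campbell and K. K. Engelund, When should one stop the most exciting game? Sequential inference for win-martingales, arXiv:2608.12291 (2026).

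[Fi] P. J. Fitzsimmons, Markov processes with identical bridges, *Electron. J. Probab.* 3 (1998); arXiv:math/9803049.

[Pr] P. Protter, *Stochastic Integration and Differential Equations*, 2nd ed., Springer, 2005.

[RY] D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.
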